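\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title{Capture and permanent segregation at every Stokes number for neutrally buoyant spheres in a cellular flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A small sphere need not follow the fluid around it, even when their densities agree, and simulations in a two dimensional cellular flow suggest that this can be used to sort particles by Stokes number. The known criterion for the particle velocity to converge to the fluid velocity requires the drag rate to exceed the largest rate of strain. We remove this restriction for the cellular flow. At every Stokes number, each initial state outside a closed set of measure zero leads to capture in one cell and to exponential convergence to a fluid trajectory. The proof uses a new Lyapunov function, built from elliptic functions. We determine exactly which initial relative velocities can segregate particles. We show that any two Stokes numbers can be segregated with an arbitrarily small relative velocity, and any finite number of them with a single fast launch. The segregation of captured particles lasts for all time and survives small time periodic perturbations of the flow.
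\end{abstract}

\section{Introduction}

Rigid particles carried by a fluid can cross its streamlines even when they have the density of the fluid. Such motion concentrates particles in pipe flow \cite{Segre} and is used to order and sort them in microchannels \cite{DiCarlo}. The simplest model in which a neutrally buoyant sphere departs from the fluid motion is the Maxey--Riley equation \cite{Maxey} without its history and Fax\'en terms. Babiano et al.\ \cite{Babiano} simulated this model in a cellular flow and saw particles change cells before settling on a streamline. For the same flow, Tallapragada and Ross \cite{TR} computed the sensitivity of the position at a finite time to the initial relative velocity. They observed that ridges of this field separate particles bound for different cells, and found numerically a region of relative velocities that separates the Stokes numbers $0.1$ and $0.2$.

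Whether such a separation is permanent is a question about the global dynamics. At small Stokes number there is an attracting slow manifold \cite{Rubin,HS}. For neutrally buoyant particles, Sapsis and Haller \cite{SH} proved that the relative velocity decays if the drag rate exceeds the rate of strain everywhere, and located the regions where it can grow otherwise; see \cite[\S 2.4]{BV} for a review. In the computations of \cite{TR} the drag rate is only $1/15$ or $1/30$ of the largest rate of strain. Beyond the strain condition, decay is not a matter of course: particles denser than the fluid show trapped, diffusive and ballistic motion in simulations of this flow \cite{Nath,Kumar}. We know of no earlier proof of global decay for neutrally buoyant particles in this range.

In this paper we settle the long time behavior of almost every particle at every Stokes number. The particle is captured in one cell and converges to a fluid trajectory, essentially at the full drag rate. The strain condition turns out to be sharp only if one asks for decay from \emph{every} initial state. The final cell thus defines an infinite time version of the partition of \cite{TR}, and we use it to prove segregation for arbitrary Stokes numbers. All results concern the reduced model, and none relies on computation.

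In \S 2 we write the governing equations as two coupled pendulums and obtain a criterion for capture. In \S 3 we construct the Lyapunov function and prove that captured particles converge to fluid trajectories. In \S 4 we show that almost every particle is captured. In \S 5 we prove the results on segregation, and in \S 6 their robustness. We conclude in \S 7.

\section{Governing Equations}

Let $\br=(x,y)$ and $\bv=\dot\br$ be the position and velocity of the particle, $\bu$ the fluid velocity and $\bW=\bv-\bu$ the relative velocity. The model of \cite{Babiano,TR} is
\begin{equation}\label{model}
\dot\bv=\frac{D\bu}{Dt}-\mu\bW,\qquad\text{equivalently}\qquad
\dot\br=\bu+\bW,\quad \dot\bW=-(J+\mu I)\bW,
\end{equation}
where $J$ is the velocity gradient. The stream function is $a\cos x\cos y$. We measure time in units of $1/a$, so that
\[
\mu=\frac{2}{3a\,St},\qquad \psi=\cos x\cos y,\qquad
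\bu=(u_x,u_y)=(-\cos x\sin y,\ \sin x\cos y),
\]
\begin{equation}\label{J}
J=\begin{pmatrix}\sin x\sin y&-\psi\\ \psi&-\sin x\sin y\end{pmatrix}.
\end{equation}
Subscripts $x,y$ label components. The largest rate of strain is $1$, so the condition of \cite{SH} reads $\mu>1$. The examples of \cite{TR} have $\mu=1/15$ and $1/30$.

The \emph{cells} are the open squares $C_{ij}$ of side $\pi$ centered at $(i\pi,j\pi)$. Their \emph{walls} form the set $\psi=0$. The equations are invariant under $(x,y)\mapsto(-y,x)$ and $(x,y)\mapsto(x+\pi,-y)$, and these maps generate a group that permutes the cells transitively.

The fluid acceleration in this flow is well known to separate (see, e.g., \cite{Kumar}), and \eqref{model} becomes
\begin{equation}\label{pend}
\ddot x+\sin x\cos x=-\mu W_x,\qquad \ddot y+\sin y\cos y=-\mu W_y .
\end{equation}
These are two pendulums coupled through the drag. Phase volume contracts at the constant rate $2\mu$. We measure the energy of each pendulum downward from its separatrix:
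\begin{equation}\label{hdef}
h_x=\cos^2x-\dot x^2=\psi^2-2u_xW_x-W_x^2,\qquad h_y=\cos^2y-\dot y^2 .
\end{equation}
By \eqref{pend}, $\dot h_x=2\mu\dot xW_x=\mu(W_x^2+\dot x^2-u_x^2)$. Since $u_x^2=\cos^2x-\psi^2$, and similarly for $y$,
\begin{equation}\label{h}
\dot h_x+\mu h_x=\mu(\psi^2+W_x^2),\qquad \dot h_y+\mu h_y=\mu(\psi^2+W_y^2).
\end{equation}
Thus $e^{\mu t}h_x$ and $e^{\mu t}h_y$ never decrease. In particular the velocity stays bounded for $t\ge0$.

\begin{lemma}\label{trap}
As long as $h_x\le0$, the coordinate $x$ is monotone. If $h_x(t_0)\ge0$ and $\cos x(t_0)\ne0$, then $\cos x\neq0$ for all $t\ge t_0$. The same holds for $y$.
\end{lemma}

\begin{proof}
The planes $\{\cos x=0,\ \dot x=0\}$ are invariant, so an orbit that meets one lies in it and has constant $x$. An orbit meets such a plane if $\dot x=0$ while $h_x\le 0$, or if $\cos x=0$ while $h_x\ge0$. By \eqref{h}, the inequality $h_x\geq 0$ persists.
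\end{proof}

We call a particle \emph{captured} if $h_x$ and $h_y$ are both positive at some time. They then stay positive, and the particle remains in one cell, its \emph{final cell}. The captured initial states form an open set, on which the final cell is locally constant.

\section{Stability Analysis}

Capture confines the particle, but it does not by itself exclude a permanent oscillation relative to the fluid. Our first result does. Let $F^t$ be the flow map of the fluid.

\begin{theorem}\label{sync}
Let $\mu>0$. For every captured particle there are a point $\br_*$ in its final cell and a constant $C$ such that
\[
|\bW(t)|+|\br(t)-F^t(\br_*)|\le C(1+t)e^{-\mu t},\qquad t\ge0 .
\]
\end{theorem}

By symmetry and a shift of time, we may assume that the particle starts in $C_{00}$ with $h_x,h_y>0$.

\subsection{A Lyapunov function}

Let $\mathcal D=\{(x,p):|x|<\pi/2,\ |p|<\cos x\}$. For $(x,p)\in\mathcal D$ let $\xi(t)$ be the periodic solution of the drag free equation $\ddot\xi+\sin\xi\cos\xi=0$ with $\xi(0)=x$ and $\dot\xi(0)=p$. Define
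\begin{equation}\label{V}
\Phi(x)=-\ln\cos x,\qquad V(x,p)=\int_0^\infty e^{-\mu t}\,\Phi(\xi(t))\,dt .
\end{equation}
We show in \S 3.2 that $V$ is analytic and strictly convex in $p$. Differentiation along $\xi$ gives
\begin{equation}\label{LV}
(\mathcal L-\mu)V=-\Phi,\qquad \mathcal L=p\,\partial_x-\sin x\cos x\,\partial_p .
\end{equation}
A fluid trajectory solves \eqref{pend} with $\bW=0$, so its two coordinates are drag free solutions. It also conserves $\Phi(x)+\Phi(y)=-\ln\psi$. Hence, throughout $C_{00}$,
\begin{equation}\label{fluid}
\mu V(x,u_x)+\mu V(y,u_y)=\Phi(x)+\Phi(y).
\end{equation}
Let $B(x;p',p)=V(x,p')-V(x,p)-(p'-p)\,\partial_pV(x,p)$ be the Bregman distance \cite{Bregman} of $V(x,\cdot)$. Along the particle path, \eqref{pend} and \eqref{LV} give
\begin{align*}
\frac{d}{dt}V(x,\dot x)&=\mu V(x,\dot x)-\Phi(x)+\mu(u_x-\dot x)\,\partial_pV(x,\dot x)\\
&=\mu V(x,u_x)-\Phi(x)-\mu B(x;u_x,\dot x).
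\end{align*}
Add the same identity for $y$ and use \eqref{fluid}. The function $E=V(x,\dot x)+V(y,\dot y)$ then satisfies
\begin{equation}\label{lyap}
\dot E=-\mu\,\big[B(x;u_x,\dot x)+B(y;u_y,\dot y)\big].
\end{equation}
By strict convexity, the right side is negative unless $\bW=0$.

\subsection{Convexity in the velocity}

The integrand of \eqref{V} oscillates with a period that depends on $p$, so convexity cannot be read off from the definition. We obtain it from a representation with a positive weight. Let $K(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$. For $M>1$ put
\[
\rho(x)=\sqrt{M-\sin^2x},\qquad \tau(x)=\int_0^x\frac{dx'}{\rho(x')},\qquad
\alpha=\tau(\pi/2),\qquad \beta=K(1-M),
\]
\[
w(M)=\frac{1}{2\mu\,(\cosh\mu\alpha+\cos\mu\beta)} .
\]
The weight $w$ is positive and continuous. It is bounded, since it tends to $0$ as $M\to1$ and to $1/(4\mu)$ as $M\to\infty$.

\begin{lemma}\label{convex}
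For every $\mu>0$, the function $V$ is real analytic on $\mathcal D$, and
\begin{equation}\label{rep}
V(x,p)=\int_1^\infty w(M)\Big[R_M(x,p)-\frac1M\Big]dM,\qquad
R_M=\frac{e^{\mu\tau}}{2\rho(\rho-p)}+\frac{e^{-\mu\tau}}{2\rho(\rho+p)} .
\end{equation}
Since $\rho>|p|$ on $\mathcal D$, it follows that $\partial_p^2V>0$.
\end{lemma}

The proof continues a Laplace transform of an elliptic function to complex values of the parameter $m$; for other uses of complex $m$ see \cite{Siegl}. We need the following classical facts \cite[Chs.~19, 20, 22]{NIST}. On $\Omega=\mathbb C\setminus[1,\infty)$, the function $K$ is holomorphic with $\operatorname{Re}K>0$. The nome $q=\exp(-\pi K(1-m)/K(m))$ extends holomorphically to $\Omega$, with $|q|<1$ and $q(0)=0$. On the two sides of the cut,
\[
K(M\pm i0)=K_\pm=\alpha\pm i\beta,\qquad q(M\pm i0)=e^{-\pi\beta/K_\pm}.
\]
As $m\to1$, $K(m)=\frac12\ln\frac{16}{1-m}+o(1)$. With $\tilde m=m/(m-1)$, one has $K(m)=(1-m)^{-1/2}K(\tilde m)$ and $q(m)=-q(\tilde m)$. Finally, for $0<m<1$,
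\[
-\frac{d}{dt}\ln\dn(t|m)=\frac{4\pi}{K}\sum_{n=1,3,\dots}\frac{q^n}{1-q^{2n}}\sin\frac{n\pi t}{K}.
\]

\begin{proof}
\emph{The line $x=0$.} Here $\cos\xi(t)=\dn(t|m)$ with $m=p^2$. Write $g(m)=V(0,p)$. Integrating \eqref{V} by parts and inserting the Fourier series gives
\begin{equation}\label{g}
g(m)=\frac{4\pi^2}{\mu}\sum_{n=1,3,\dots}\frac{n\,q^n}{(\mu^2K^2+n^2\pi^2)(1-q^{2n})}.
\end{equation}
We have $|\mu^2K^2+n^2\pi^2|\ge(\mu\operatorname{Re}K)^2$. So the series is holomorphic on $\Omega$, extends continuously to each side of $(1,\infty)$, and vanishes at $m=0$.

As $m\to1$ we have $\operatorname{Re}K\to\infty$, and as $m\to\infty$ we have $K\to0$. In both limits $|\mu^2K^2+n^2\pi^2|\geq1$ eventually, for all $n$, so that $g=O((1-|q|)^{-3})$. By the facts above, this is $O(|\ln|1-m||^3)$ in both limits. Cauchy's formula on a keyhole contour therefore gives
\begin{equation}\label{cauchy}
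g(m)=\frac1\pi\int_1^\infty \operatorname{Im}g(M+i0)\Big[\frac1{M-m}-\frac1M\Big]dM .
\end{equation}

To find the imaginary part, fix $M>1$ and consider
\[
H(z)=\frac{z}{(z^2+\mu^2)\cos(K_+z/2)\cos(K_-z/2)} .
\]
Its poles are $\pm i\mu$ and $n\pi/K_\pm$ with $n$ odd. They are simple because $\alpha,\beta>0$. On the circles $|z|=2\pi N/|K_+|$, $N=1,2,\dots$, the arguments of the cosines stay at distance at least $\pi/2$ from the zeros of the cosine. Also $|\operatorname{Im}K_+z|+|\operatorname{Im}K_-z|\ge c|z|$ for some $c>0$. Hence $H$ is exponentially small on these circles, and its residues sum to zero.

At $z_n=n\pi/K_+$ we have $\cos(K_-z_n/2)=i\sin(n\pi/2)\sinh\beta z_n$ and $e^{-\beta z_n}=q^n$, where $q=q(M+i0)$. The residue there is
\[
\frac{4\pi i\,n\,q^n}{(\mu^2K_+^2+n^2\pi^2)(1-q^{2n})}.
\]
As $H$ is odd, the residues at $z_n$ and $-z_n$ agree, and these poles contribute $(2i\mu/\pi)\,g(M+i0)$ in total. As $H$ is real on the real axis, the poles $n\pi/K_-$ contribute the complex conjugate. The poles $\pm i\mu$ contribute $2/(\cosh\mu\alpha+\cos\mu\beta)$. Therefore $\operatorname{Im}g(M+i0)=\pi w(M)$. Since $R_M(0,p)=1/(M-p^2)$, eq.~\eqref{cauchy} is \eqref{rep} at $x=0$.

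\emph{General $x$.} Let $\widetilde V$ be the right side of \eqref{rep}. We can write
\[
R_M=\frac{\cosh\mu\tau+(p/\rho)\sinh\mu\tau}{M-\sin^2x-p^2}.
\]
Thus $R_M-1/M=O(M^{-2})$, uniformly in $M>1$ on a small complex neighborhood of any point of $\mathcal D$. So $\widetilde V$ is analytic and can be differentiated under the integral.

The denominator above equals $\rho^2-p^2$ and is annihilated by $\mathcal L$. Using $\rho\rho'=-\sin x\cos x$ and $\tau'=1/\rho$, we find
\[
(\mathcal L-\mu)R_M=\frac{\rho'\sinh\mu\tau-\mu\cosh\mu\tau}{\rho^2},
\]
which does not depend on $p$. Hence $(\mathcal L-\mu)\widetilde V=-\Phi+f$ for some analytic function $f(x)$ on $(-\pi/2,\pi/2)$. Integration along the periodic solution $\xi$ gives
\[
\widetilde V=V-\int_0^\infty e^{-\mu t}f(\xi(t))\,dt .
\]
By the first step, the last integral vanishes whenever $x=0$.

Suppose that $f(x)=cx^n+O(x^{n+1})$ with $c\ne0$. Take $x=0$, divide the integral by $p^n$ and let $p\to0$. Since $|\xi|\le\arcsin|p|$ and $\xi(t)/p\to\sin t$, we get $\int_0^\infty e^{-\mu t}\sin^nt\,dt=0$. But this integral equals $(1-(-1)^ne^{-\mu\pi})^{-1}\int_0^\pi e^{-\mu t}\sin^nt\,dt>0$. So $f=0$ and $\widetilde V=V$.
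\end{proof}

\subsection{Convergence to a fluid trajectory}

\begin{proof}[Proof of Theorem \ref{sync}]
In $\mathcal D$ we have $|\frac{d}{dt}\Phi(\xi)|=|\dot\xi\tan\xi|\le1$, so $V(x,p)\ge\Phi(x)/\mu-1/\mu^2$. By \eqref{lyap},
\[
-\ln\psi(\br(t))\le\mu E(0)+2/\mu .
\]
Thus $\psi\ge\delta$ along the path, for some $\delta>0$. By \eqref{h}, $h_x\ge\min(h_x(0),\delta^2)$, and likewise for $h_y$. The orbit therefore stays in a compact subset of $\mathcal D\times\mathcal D$. LaSalle's invariance principle and \eqref{lyap} give $\bW\to0$.

It remains to find the rate. The fluid trajectory through $\br$ has the period $P(\br)=4K(1-\psi(\br)^2)$, a smooth function on the cell. Differentiate the identity $F^t(\br)=F^{t-nP(\br)}(\br)$ with respect to $\br$, and choose the integer $n$ so that $0\le t-nP<P$. This gives
\begin{equation}\label{shear}
\|DF^t\|\le C(1+|t|)\quad\text{on } C_{00}\cap\{\psi\ge\delta\}.
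\end{equation}
Let $\Pi$ be the matrix that exchanges the two components of a vector. By \eqref{J}, $\Pi J\Pi=-J$. So $\mathbf Z=e^{\mu t}\Pi\bW$ satisfies
\begin{equation}\label{Z}
\dot{\mathbf Z}=J(\br(t))\,\mathbf Z ,
\end{equation}
which along a fluid path is the equation for $DF^t$.

Choose $T$ with $C(1+T)<e^{\mu T/2}$. Because $\bW\to0$, the distance on $[t,t+T]$ between the particle and the fluid path through $\br(t)$ tends to zero as $t\to\infty$. Hence $|\mathbf Z(t+T)|\le e^{\mu T/2}|\mathbf Z(t)|$ for large $t$, and $\bW=O(e^{-\mu t/2})$.

Next, $\frac{d}{ds}F^{t-s}(\br(s))=DF^{t-s}(\br(s))\bW(s)$. By \eqref{shear}, the limit $\br_*=\lim_{s\to\infty}F^{-s}(\br(s))$ exists, and
\begin{equation}\label{phase}
|\br(t)-F^t(\br_*)|\le C\int_t^\infty(1+s-t)\,|\bW(s)|\,ds .
\end{equation}
So $J(\br(t))-J(F^t(\br_*))=O(e^{-\mu t/2})$. Variation of constants in \eqref{Z} gives
\[
|\mathbf Z(t)|\le C(1+t)+C\int_0^t(1+t-s)\,e^{-\mu s/2}\,|\mathbf Z(s)|\,ds .
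\]
By Gronwall's inequality, $|\mathbf Z(t)|/(1+t)$ is bounded. This is the stated bound on $\bW$, and \eqref{phase} gives the bound on the position.
\end{proof}

\section{Partition of the phase space}

Let $\mathcal N\subset\mathbb R^4$ be the closed set of initial states that are never captured.

\begin{theorem}\label{null}
For every $\mu>0$, the set $\mathcal N$ has Lebesgue measure zero. Each particle in $\mathcal N$ either converges to an equilibrium on a wall or has a coordinate that tends monotonically to infinity. The relative velocity tends to zero for all initial states if and only if $\mu\ge1$.
\end{theorem}

\begin{proof}
For a state in $\mathcal N$, one of $h_x,h_y$ is nonpositive for all $t\geq0$. By symmetry let it be $h_x$. Then $x$ is monotone, and \eqref{h} gives
\begin{equation}\label{never}
h_x(0)e^{-\mu t}\le h_x(t)\le0,\qquad
\mu\int_0^\infty e^{\mu t}(\psi^2+W_x^2)\,dt\le|h_x(0)| .
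\end{equation}

\emph{Bounded $x$.} Here $x$ has a limit $x_\infty$. Since $\ddot x$ is bounded, $\dot x\to0$, and \eqref{never} gives $\cos x_\infty=0$. The bounded function $G=\frac12\dot y^2+\frac12\sin^2y-\mu\sin x\sin y$ satisfies
\[
\dot G=-\mu\dot y^2-\mu\dot x\cos x\sin y .
\]
As $\dot x$ is integrable, so is $\dot y^2$. The higher derivatives of $y$ are bounded, so $\dot y\to0$ and $\ddot y\to0$. Therefore $y$ converges to one of the isolated zeros of $(\sin y-\mu\sin x_\infty)\cos y$.

The limit is either a corner of a cell or, if $\mu<1$, a \emph{hovering point}
\begin{equation}\label{hover}
\cos x=0,\qquad \sin y=\mu\sin x,\qquad \bv=0 .
\end{equation}
A corner is a saddle of the fluid and has the eigenvalue $1$. At a hovering point the eigenvalues are the roots of
\[
\lambda^2+\mu\lambda-(1+\mu^2)=0\qquad\text{and}\qquad \lambda^2+\mu\lambda+(1-\mu^2)=0 .
\]
One is positive and three have negative real part. By the center-stable manifold theorem \cite{Shub}, the states converging to an equilibrium with a positive eigenvalue lie in countably many $C^1$ manifolds of dimension at most three. They form a null set.

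\emph{Unbounded $x$.} By symmetry let $x\to+\infty$. We take positions modulo $2\pi$ and restrict to $|\bv(0)|\le R$. Below, constants depend only on $\mu$ and $R$. Let $S_j$ be the set of these initial states for which $x(t_*)\in\pi\mathbb Z$ at some time $t_*\in[j,j+1]$. Each state under consideration lies in infinitely many $S_j$. By the Borel--Cantelli lemma, it suffices to show that the volumes of the $S_j$ are summable.

Let $j$ be large and $\varepsilon=e^{-\mu j/2}$. We use the time $s=t-t_*$, and by symmetry take $x=0$ at $s=0$. From \eqref{never},
\begin{equation}\label{xspeed}
0\le\dot x(0)-1\le C\varepsilon^2,
\end{equation}
and $0\le\dot x-|\cos x|\le C\varepsilon$ for $s\geq 0$. Define $\bar x(s)$ by $\sin\bar x=\tanh s$ and $\cos\bar x=\sech s$. It solves $\dot{\bar x}=|\cos\bar x|$, so Gronwall's inequality gives $|x-\bar x|\le C\varepsilon e^s$.

For $0\le s\le1$ it follows that $\cos x\ge\frac12$ and $W_x\ge\frac12(1+\sin y)$. Then \eqref{never} gives
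\[
\int_0^1\big[\cos^2y+(1+\sin y)^2\big]ds\le C\varepsilon^2 .
\]
Since $\dot y$ is bounded, we can write $y=-\pi/2+\eta$ modulo $2\pi$, with $\eta$ small on $[0,1]$ and $\int_0^1\eta^2ds\le C\varepsilon^2$. By \eqref{pend}, for all $s\ge0$,
\[
\ddot\eta+\mu\dot\eta=c(s)\,\eta,\qquad c=(\cos\eta+\mu\sin x)\frac{\sin\eta}{\eta},\qquad |c|\le1+\mu .
\]
A solution of this linear equation with $|\eta(0)|+|\dot\eta(0)|=1$ differs from $\eta(0)+\dot\eta(0)s$ by at most $Cs^2$ on $[0,1]$. Its $L^2(0,1)$ norm is therefore bounded below. By scaling,
\begin{equation}\label{box}
|\eta(0)|+|\dot\eta(0)|\le C\varepsilon ,
\end{equation}
and so $|\eta(s)|\le C\varepsilon e^{As}$ for a constant $A$.

Let $\bar\eta$ solve $\ddot{\bar\eta}+\mu\dot{\bar\eta}=(1+\mu\tanh s)\bar\eta$ with the same initial data as $\eta$. The coefficient differs from $c$ by at most $C(|\eta|+|x-\bar x|)$. Since $\psi=\cos x\sin\eta$, variation of constants gives, after enlarging $A$,
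\[
|\psi-\bar\eta\sech s|\le C\varepsilon^2e^{As},\qquad s\ge0 .
\]
Choose $L$ so that $e^{-\mu L/2}=\varepsilon e^{AL}$. The common value is $\varepsilon^\delta$, where $\delta=\mu/(2A+\mu)$. By \eqref{never}, $|\int_L^{L+1}\psi\,ds|\le C\varepsilon^{1+\delta}$, and so $|\int_L^{L+1}\bar\eta\sech s\,ds|\le C\varepsilon^{1+\delta}$. The solution $\bar\eta$ with initial data $(1,0)$ is $\cosh s$. The last bound therefore reads
\begin{equation}\label{strip}
|\eta(0)+\gamma_j\dot\eta(0)|\le C\varepsilon^{1+\delta},
\end{equation}
with a number $\gamma_j$ that does not depend on the orbit.

By \eqref{xspeed}, \eqref{box} and \eqref{strip}, the states at time $t_*$ lie in a subset of the section $x\in\pi\mathbb Z$ of three dimensional volume at most $C\varepsilon^{4+\delta}$. Flowing this subset backward for times in $[0,1]$ sweeps out a volume at most $C\varepsilon^{4+\delta}$, which contains the image of $S_j$ at time $j$. Volume contracts by the factor $e^{-2\mu j}=\varepsilon^4$ in time $j$. Hence $S_j$ has volume at most $Ce^{-\mu\delta j/2}$, which is summable.

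\emph{Decay from all initial states.} If $\mu<1$, a hovering point has $|\bW|=\sqrt{1-\mu^2}$ for all time. If $\mu\ge1$, we use the estimate of \cite{SH},
\[
\tfrac12\tfrac{d}{dt}|\bW|^2=-(\mu+\sin x\sin y)W_x^2-(\mu-\sin x\sin y)W_y^2\le0 .
\]
On the limit set of an orbit, taken modulo $2\pi$, $|\bW|$ is constant. A nonzero constant forces $|\sin x\sin y|=1$ at all times. The particle then rests at a corner, where $\bW=0$, a contradiction.
\end{proof}

In \cite{TR} the plane $\bW=0$ is taken to be the global attractor. At the parameters used there, the hovering points show that it does not attract every state, while Theorems \ref{sync} and \ref{null} show that it attracts almost every state. Equilibria away from the corners were found in \cite{Kumar} for particles denser than the fluid.

The boundaries between final cells lie in $\mathcal N$. By Fubini's theorem, for almost every release point they have zero area in the plane of relative velocities. The sensitivity field of \cite{TR}, $\sigma_T=T^{-1}\ln\|\partial\br(T)/\partial\bW(0)\|$, can also stay large only on $\mathcal N$. Indeed, along a limiting fluid trajectory the variational equation of \eqref{model} has linearly growing transition matrices, by \eqref{shear} and \eqref{Z}. Along the captured particle its coefficients differ from these by an exponentially small amount. The Gronwall argument of \S 3.3 then gives $\sigma_T\le(\ln T+C)/T$ for $T\geq1$.

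\section{Segregation of particles by Stokes number}

Particles of different Stokes numbers are now released at a common point $\br_0=(x_0,y_0)$ of a cell, with a common relative velocity $\bW_0$. Write $(v_x,v_y)=\bu(\br_0)+\bW_0$. We call two particles \emph{permanently segregated} if, from some time on, they are never in the same cell.

\begin{theorem}\label{seg}
\textup{(a)} Let $\mathcal R$ be the rectangle of relative velocities $\bW_0$ with
\[
|v_x|\le|\cos x_0|,\qquad |v_y|\le|\cos y_0| .
\]
If $\bW_0\in\mathcal R$, particles of every Stokes number are captured in the release cell. If $\bW_0\notin\mathcal R$, those with $\mu>1+|\bW_0|/|\psi(\br_0)|$ are captured in the release cell, and those with sufficiently small $\mu$ leave it for good.

\textup{(b)} Let $\br_0=(\pi/2-d,y_0)$ with $|y_0|<\pi/2$, and let $\bW_0=(\lambda d,0)$. Put
\[
I(\mu)=\int_0^\infty\frac{e^{-\mu t}\,dt}{(\cosh t+\sin y_0\sinh t)^2}.
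\]
Fix $\mu,\lambda,y_0$. For all sufficiently small $d>0$, the particle is captured in $C_{00}$ if $\lambda I(\mu)<1$, and in $C_{10}$ if $\lambda I(\mu)>1$.

\textup{(c)} Suppose that $|v_y|<|\cos y_0|$, $v_x>0$ and $k=(v_x^2+\sin^2x_0)^{1/2}\ge2$. Put $\Lambda=9\ln k-4\ln(\cos^2y_0-v_y^2)$. For every $\mu>0$ and all sufficiently large $t$,
\[
\Big|x(t)-x_0-\frac k\mu\Big|\le\frac\Lambda\mu+\pi+1 .
\]
\end{theorem}

Part (a) says that a relative velocity segregates some pair of Stokes numbers exactly when it lies outside $\mathcal R$. The rectangle contains the disc $|\bW_0|\le\psi(\br_0)^2/2$. Excursions between cells of the kind reported in \cite{Babiano} thus require a larger initial mismatch than this, at any Stokes number.

In part (b), $I$ is strictly decreasing. Given $\mu_1>\mu_2$, any $\lambda$ with $1/I(\mu_2)<\lambda<1/I(\mu_1)$ sends the two particles to adjacent cells. Any two Stokes numbers, however close, are therefore permanently segregated by an open set of releases with arbitrarily small relative velocity.

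In part (c), the distance traveled is $\frac32a\,St\,k$ up to an error of order $\ln k$. Two particles with $\mu_1>\mu_2$ are permanently segregated as soon as
\[
k\,(\mu_2^{-1}-\mu_1^{-1})>\Lambda\,(\mu_1^{-1}+\mu_2^{-1})+3\pi+2 .
\]
For fixed $\br_0$ and $v_y$, every sufficiently fast launch thus separates all members of a given finite set of Stokes numbers at once.

\begin{proof}
We begin with an estimate used in (a) and (c). Suppose that $v_x>|\cos x_0|$, so that $h_x(0)=1-k^2<0$, with $k$ defined as in (c). Let $\ell$ be the distance covered in $x$ while $h_x<0$, and put $\kappa=\sqrt{1-h_x}$. During this flight $|\cos x|<\dot x\le\kappa$, and
\[
\kappa-1\le\frac{\kappa^2-1}{\dot x+|\cos x|}=\dot x-|\cos x|\le W_x\le\kappa+1 .
\]
Since $\dot h_x=2\mu\dot xW_x$, we have $d\kappa/dx=-\mu W_x/\kappa$. Hence
\begin{equation}\label{kappa}
\mu\,(1-1/\kappa)\le-\frac{d\kappa}{dx}\le\mu\,(1+1/\kappa).
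\end{equation}
The flight ends with $\kappa=1$, either at a finite time or, by \eqref{never}, in the limit $t\to\infty$. So
\begin{equation}\label{lower}
\mu\ell\ge\int_1^k\frac{\kappa\,d\kappa}{\kappa+1}=k-1-\ln\frac{k+1}{2}>0 .
\end{equation}
If it ends at a finite time, Lemma \ref{trap} shows that $x$ crosses no wall afterward.

(a) If $\bW_0\in\mathcal R$, then $h_x(0),h_y(0)\ge0$. Since $\psi(\br_0)\ne0$, eq.~\eqref{h} makes both positive at once.

Let $\bW_0\notin\mathcal R$. After a rotation we have $v_x>|\cos x_0|$. By \eqref{lower}, $\ell>\pi$ for small $\mu$, and the particle never returns to the release cell. For $\mu>1$ we have $|\bW|\le|\bW_0|e^{-(\mu-1)t}$ and $|\dot\psi|=|\nabla\psi\cdot\bW|\le|\bW|$. If $\mu>1+|\bW_0|/|\psi(\br_0)|$, then $|\psi|$ stays bounded away from zero, and the particle stays in its cell. It is captured, because $h_x-\psi^2$ and $h_y-\psi^2$ tend to zero.

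(b) At $d=0$ the particle follows the fluid along the wall $x=\pi/2$, with
\[
\dot y=\cos y,\qquad \cos y(t)=\frac{\cos y_0}{\cosh t+\sin y_0\sinh t}.
\]
On bounded time intervals, $x=\pi/2+dX+O(d^2)$ and $W_x=dU+O(d^2)$, where
\[
\dot X=X\sin y+U,\qquad \dot U=-(\mu+\sin y)U,\qquad X(0)=-1,\quad U(0)=\lambda,
\]
and $y$ denotes the solution at $d=0$. Integration gives
\[
U=\lambda e^{-\mu t}\,\frac{\cos y}{\cos y_0},\qquad X\cos y=(\lambda I_t-1)\cos y_0,
\]
where $I_t$ is the integral defining $I(\mu)$, cut off at $t$. By \eqref{hdef},
\[
h_x=d^2\,\big[X^2\cos^2y-2XU\sin y-U^2\big]+O(d^3).
\]
As $t\to\infty$, $U$ and $XU$ tend to zero, and the bracket tends to $(\lambda I-1)^2\cos^2y_0>0$. Fix a time $T$ at which the bracket is positive and $X$ has the sign of $\lambda I-1$. For small $d$ we then have $h_x(T)>0$, and $x(T)-\pi/2$ is small with that same sign. Also $h_y(0)=\psi(\br_0)^2>0$. The particle is therefore captured in the stated cell.

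(c) Write $\ell=\ell_1+\ell_2$, where $\ell_1$ is covered while $\kappa\ge2$. By \eqref{kappa},
\[
\mu\ell_1\le\int_2^k\frac{\kappa\,d\kappa}{\kappa-1}\le k+\ln k .
\]
To bound $\ell_2$, put $Q(t)=h_y(0)+\mu\int_0^te^{\mu s}\psi^2ds$, where $0<h_y(0)\le1$. By \eqref{h}, $Q\le e^{\mu t}h_y\le e^{\mu t}\cos^2y$, so $\dot Q\ge\mu Q\cos^2x$. During the flight, \eqref{h} also gives
\[
0\ge e^{\mu t}h_x\ge1-k^2+Q-h_y(0),
\]
so $Q\le k^2$. Thus $\mu\int\cos^2x\,dt\le\ln(k^2/h_y(0))$ over the flight. On its second part $\dot x\le2$, so
\[
\int\cos^2x\,dt\ge\frac12\int\cos^2x\,dx\ge\frac{\ell_2-1}{4}.
\]
Altogether $\mu\ell\le k+\Lambda+\mu$. By \eqref{lower}, $\mu\ell\ge k-\Lambda$. Finally, $|x(t)-x_0-\ell|<\pi$ for all large $t$, whether or not the flight ends at a finite time.
\end{proof}

\section{Robustness of the segregation to perturbations in the stream function}

Let $\psi_b(x,y,t)$ be smooth in all variables and in $b$, with $\psi_0=\psi$. Assume that it is periodic in $x$, $y$ and $t$, with periods independent of $b$. An example is $\cos(x+b\sin\omega t)\cos y$, for which \cite{TR} gives numerical evidence that the ridges persist over a finite time. The particle obeys \eqref{model} with the perturbed velocity field.

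\begin{theorem}\label{robust}
Let $\mu>0$, and let $z$ be an initial state that is captured when $b=0$. There is a time $t_0$ with the following property. For all sufficiently small $|b|$ and all initial states sufficiently near $z$, the particle stays in a compact subset of the same final cell for all $t\ge t_0$, and $\bW$ decays exponentially.
\end{theorem}

Applying this to each species in turn, we see that a segregation of finitely many captured species persists for all time in the perturbed flow.

\begin{proof}
Let the final cell be $C_{00}$, and define $\delta$ by $\psi(\br_*)=5\delta$. All level sets below are taken in this cell. With $C$ as in \eqref{shear}, choose $T$ so that $C(1+T)<e^{\mu T/4}$. By \eqref{shear}, \eqref{Z} and continuity, there is $\eta>0$ such that two bounds hold for small $b$, on any time interval of length $T$ that starts in $\{\psi\ge\delta\}$. First, the forward and backward fluid flow maps have derivatives of norm at most $e^{\mu T/4}$. Second, a relative velocity of size at most $\eta$ is multiplied in norm by at most $e^{-3\mu T/4}$. On shorter intervals both factors are bounded by a constant.

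We now use Moser's twist theorem \cite{Moser}. It states that a sufficiently small smooth, exact area preserving perturbation of an integrable twist map has an invariant curve close to a given invariant circle with Diophantine rotation number. The period $4K(1-\psi^2)$ has nonzero derivative with respect to $\psi$, so the theorem applies to the fluid flow map over one period of the forcing. For small $b$ it gives a closed material curve $\Gamma_t$ that surrounds the center of the cell and stays in $\{2\delta<\psi<3\delta\}$ for all $t$. Fluid trajectories do not cross $\Gamma_t$.

Suppose that $\psi(\br(t_0))>4\delta$ and $|\bW(t_0)|\le\eta$. Let $\tilde\br(t)$ be the position at time $t_0$ of the fluid element that is at $\br(t)$ at time $t$. As long as the particle is inside $\Gamma_t$, the two bounds give
\[
|\bW(t)|\le Ce^{-3\mu(t-t_0)/4}|\bW(t_0)|,\qquad
\Big|\frac{d\tilde\br}{dt}\Big|\le Ce^{\mu(t-t_0)/4}|\bW(t)| .
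\]
Hence $|\tilde\br(t)-\br(t_0)|\le C|\bW(t_0)|$, with $C$ independent of $b$ and $t_0$. If $|\bW(t_0)|$ is below a fixed threshold, $\tilde\br(t)$ stays in $\{\psi>3\delta\}$ and cannot reach $\Gamma_{t_0}$. The particle then never reaches $\Gamma_t$, and the estimates hold for all $t\ge t_0$.

By Theorem \ref{sync}, the unperturbed orbit of $z$ satisfies these conditions strictly at some time $t_0$. By continuous dependence, so do the orbits with small $b$ and nearby initial states.
\end{proof}

\section{Conclusion}

In the cellular flow, almost every neutrally buoyant particle ends in one cell and follows a fluid trajectory there, whatever its Stokes number. This holds even when the drag is far too weak to overcome the strain near the corners. The final cell gives a permanent partition of the initial states. It can distinguish any two Stokes numbers with an arbitrarily small relative velocity, and any finite set of them with one launch. Since \eqref{model} keeps its form under linear changes of coordinates, the results carry over to rectangular cells.

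We have shown that the particles which travel forever have measure zero, but have not decided whether any exist. Theorem \ref{robust} gives no numerical bound on the size of the perturbation. The history force and other effects of finite size lie outside the model, and the fast launches of Theorem \ref{seg}(c) describe a real particle only while its Reynolds number stays small.

\end{document}
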